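\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\cA{\mathcal A}
\def\cY{\mathcal Y}
\def\cX{\mathcal X}
\def\cK{\mathcal K}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\def\cR{\mathcal R}
\def\fl{\mathfrak l}
\def\fn{\mathfrak n}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title{The homological localization of a free group has length $\omega^\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every subring $R\subseteq\QQ$, the $HR$-length of a non-cyclic free group equals $\omega^\omega$.
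\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Fix a subring $R\subseteq\QQ$. A homomorphism of groups is an \emph{$HR$-map} if it is bijective on $H_1(-,R)$ and surjective on $H_2(-,R)$. A group $G$ is \emph{$HR$-local} if $\Hom(-,G)$ turns $HR$-maps into bijections. Bousfield \cite{Bou} showed that every group $G$ has an $HR$-map $G\to E_RG$ to an $HR$-local group, its \emph{$HR$-localization}.

Define the transfinite lower $R$-central series by $\gamma^R_1(G)=G$ and
\[
\gamma^R_{\alpha+1}(G)=\ker\bigl(\gamma^R_\alpha(G)\to \gamma^R_\alpha(G)/[\gamma^R_\alpha(G),G]\otimes R\bigr),
\]
taking intersections at limit ordinals. For $R=\ZZ$ we write $\gamma_\alpha$. The least $\alpha$ with $\gamma^R_\alpha(E_RG)=1$ is the \emph{$HR$-length} of $G$. We compute it for free groups.

\medskip\noindent{\bf Theorem A.} {\it The $HR$-length of a non-cyclic free group is $\omega^\omega$.}
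\medskip

In particular, the length is countable and depends neither on the rank nor on $R$. Most of the work goes into the upper bound, which comes from the following description of the localization.

\medskip\noindent{\bf Theorem B.} {\it Let $F$ be a free group. There is a tower $1=\Gamma_0\leftarrow\Gamma_1\leftarrow\cdots$ of $HR$-local quotients of $E_RF$ such that $\Gamma_n$ has a central series of length at most $\omega^n$ with torsion-free factors, and the map}
\[
E_RF\longrightarrow\varprojlim\Gamma_n
\]
{\it is injective.}
\medskip

\subsection{Group theory}
For a finitely generated free group $F$, the quotient $E_\ZZ F/\gamma_\omega$ is the pronilpotent completion $\widehat F$, and the next factor $\gamma_\omega/\gamma_{\omega+1}$ is $H_2(\widehat F)$. Bousfield \cite{Bou} proved that this factor is uncountable when $F$ is not cyclic. Basok, Ivanov and Mikhailov \cite{BIM} proved that it is not cotorsion.

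The question of how long such factors continue has remained open. Ivanov and Mikhailov obtained the lower bound $\omega+2$ for $R=\ZZ$ in \cite{IM1}, and $\omega+\omega$ for all $R\subseteq\QQ$ in \cite{IM3}. We know of no earlier countable upper bound. By the five-term exact sequence, Theorem A says that for $\alpha\geq2$
\[
H_2(E_RF/\gamma^R_\alpha,\,R)\neq0\quad\Longleftrightarrow\quad\alpha<\omega^\omega .
\]

\subsection{Bousfield--Kan theory}
The fundamental group of the $R$-homology localization of a space $X$ is $E_R\pi_1X$ \cite{Bou75}. So Theorem A gives the exact transfinite nilpotency class of this group for a wedge of two or more circles. The Bousfield--Kan completion of a finite wedge sees only its first $\omega$ layers. Our arguments do not cover $R=\ZZ/p$.

\subsection{Division rings}
We work with derivations into vector spaces over the division ring generated by a group algebra in its Malcev--Neumann series. Several ideas come from elsewhere. Closed and independent subgroups are algebraic forms of notions from $L^2$-cohomology; see Peterson--Thom \cite{PT} and Antol\'in--Jaikin-Zapirain \cite{AJ}. Expanding rational elements over a sufficiently deep subgroup goes back to Kielak \cite{Kie}; for recent results on groups of dimension two obtained with Novikov rings see \cite{FLS}. We combine such expansions with the almost stability theorem of Dicks and Dunwoody \cite{DD}. Proposition~\ref{dcc} is modelled on Takahasi's theorem on descending chains in free groups \cite{Tak}. The lower bound uses the cycles in $\widehat F$ constructed in \cite{IM2} and the method used there to detect them.

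\subsection{Structure of the paper}
Section 2 collects background. Section 3 introduces thin groups and proves a homological vanishing theorem and a chain condition for them. Section 4 is the technical core: it builds a thin extension of a thin group while multiplying the length by at most $\omega$. In Section 5 we iterate this construction so as to kill $H_2$ at each step, and prove Theorem B. Section 6 adds the lower bound and completes Theorem A.

\section{Local groups and division rings}

\subsection{Background about local groups}
We write \emph{local} for $HR$-local, and use three facts from \cite[\S\S2--3]{Bou}.
\begin{enumerate}
\item[(L1)] Local groups are closed under inverse limits and under central extensions by $R$-modules.
\item[(L2)] A homomorphism of local groups that is surjective on $H_1(-,R)$ is surjective.
\item[(L3)] $E_\ZZ F/\gamma_\omega=\widehat F$ for a finitely generated free group $F$.
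\end{enumerate}
The image $G$ of a homomorphism between local groups is local. Indeed, $G\to E_RG$ is injective because $G$ lies in a local group, and it is surjective by (L2).

Central series $G=G_0\supseteq G_1\supseteq\dots\supseteq G_\lambda=1$ are indexed by ordinals, with intersections at limits. If the factors are torsion-free, then $\gamma^R_{1+\alpha}(G)\subseteq G_\alpha$. In that case, ordering the factors gives a bi-order on $G$ in which each $G_\alpha$ is convex.

\subsection{Complete modules}
A $\QQ G$-module $Y$ is \emph{complete of length $\leq\lambda$} if it has submodules $Y=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_\lambda=0$ such that $G$ acts trivially on each $Y_\alpha/Y_{\alpha+1}$, and $Y/Y_\mu=\varprojlim_{\alpha<\mu}Y/Y_\alpha$ for limit ordinals $\mu$. This property is preserved by products.

\begin{lemma}\label{eklof}
If $Y$ is complete and $M$ is a $\QQ G$-module with $H_i(G,M)=0$, then $\Ext^i_{\QQ G}(M,Y)=0$.
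\end{lemma}
\begin{proof}
For a trivial module $Y$ this group is $\Hom(H_i(G,M),Y)$. The case $i=0$ follows by induction along the series. For $i\geq1$, shift dimensions in $M$ and apply the dual Eklof lemma \cite{ET}: the vanishing of $\Ext^1(M,-)$ passes from the factors of such a series to the whole module.
\end{proof}

\subsection{Malcev--Neumann series}
Let $G$ be a bi-ordered group and $k$ a field. Let $k((G))$ be the division ring of series with well-ordered support, and $D=D(G)$ the division subring generated by $kG$.

We use Hughes' theorem \cite{Hug} in the following form. Suppose that a crossed product $E*G$ over a division ring $E$ generates a division ring. Suppose that, for each subgroup $S$, representatives of distinct cosets of $S$ are linearly independent over the division subring generated by $E*S$. Then this division ring is isomorphic over $E*G$ to the one generated in $E((G))$.

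Thus $D(G)$ does not depend on the order, and $D(G)\subseteq D(N)((G/N))$ whenever $G/N$ is bi-orderable. The involution $g\mapsto g^{-1}$ extends to $D$. We use it to pass between left and right modules, so that $\Tor_i(M,M')=H_i(G,M\otimes_kM')$. The map $kG\to D$ is a ring epimorphism, so $kG$-linear maps between $D$-spaces are $D$-linear.

\begin{lemma}\label{spec}
Let $N_1\supseteq N_2\supseteq\cdots$ be convex normal subgroups with trivial intersection, and let $x\in D(G)$. For all large $j$, the support of $x$ meets each coset of $N_j$ in a finite set, and the image of $x$ in $k((G/N_j))$ lies in $D(G/N_j)$. This embeds $D(G)$ in every non-principal ultraproduct of the $D(G/N_j)$.
\end{lemma}
\begin{proof}
The series satisfying the finiteness condition for $N_j$ form the subring $(kN_j)((G/N_j))$, which maps homomorphically to $k((G/N_j))$. These subrings increase with $j$. If $x\neq0$ lies in one of them, then for large $j$ its leading coefficient in $kN_j$ is a monomial, so $x$ is a unit of $(kN_j)((G/N_j))$. Hence the series with the stated properties form a division ring containing $kG$.
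\end{proof}

Call a $kG$-module \emph{torsion-free} if it embeds in a $D$-space. This property passes to submodules, products and restrictions. It also passes to directed unions, in the module and in the group simultaneously. If $M$ is torsion-free, so is $M\otimes_kP$ for every module $P$. Indeed, $(\sum a_gg)\otimes p\mapsto\sum a_gg\otimes g^{-1}p$ embeds $D\otimes_k P$ in the $k((G))$-space of series with coefficients in $P$.

\subsection{Ranks}
For a $G$-set $X$, let $I(X)$ be the kernel of the augmentation $k[X]\to k$. Put $V_G=D\otimes_{kG}I(G)$ and $\delta(g)=1\otimes(g-1)$. Every derivation of $G$ into a $D$-space factors through $\delta$. The group $G$ acts affinely on $V_G$ by $v\mapsto gv+\delta(g)$.

For $S\subseteq G$, let $W$ be the $D$-span of $\delta(S)$. The \emph{rank} and the \emph{closure} of $S$ are
\[
\rk_G(S)=\dim_DW,\qquad \cl_G(S)=\{g\in G:\delta(g)\in W\}.
\]
The closure is the stabilizer of a point of the affine space $V_G/W$. Subgroups of this form are called \emph{closed}. A subgroup $S$ is \emph{independent} if $\rk_S$ and $\rk_G$ agree on its subsets, that is, if $D\otimes_{D(S)}V_S\to V_G$ is injective.

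A subgroup has rank at most one if and only if it fixes a point of $V_G$. Indeed, if $g\ne 1$ and $\delta(h)=d\,\delta(g)$, then the map $V_G\to D$ gives $d=(h-1)(g-1)^{-1}$, so $h$ fixes $(1-g)^{-1}\delta(g)$. The converse is clear.

\section{Thin groups}

\subsection{Affine spaces}
An \emph{affine $G$-space} is a $D$-space with an action $v\mapsto gv+\theta(g)$, where $\theta$ is a derivation.

\begin{lemma}\label{affine}
Let $G$ be locally residually torsion-free nilpotent, and let $X$ be an affine $G$-space defined over a field $k$. Then $I(X)$, formed over any field $k'$, is torsion-free.
\end{lemma}
\begin{proof}
It suffices to treat a finitely generated subgroup $H$ and finitely many of its orbits. These lie in an invariant affine subspace $D(H)^d$.

Choose a central series $H=N_0\supset N_1\supset\cdots$ of length at most $\omega$ with infinite cyclic factors, and let $t_i$ generate $N_i/N_{i+1}$. For given $s$ put $\Lambda_s=kN_s$ and $\Lambda_i=\Lambda_{i+1}((t_i))$. By Lemma~\ref{spec}, if $s$ is large then $H$ preserves $\Lambda_0^d$ and our orbits lie in it. We show by descending induction on $i$ that $I(\Lambda_i^d)$ is torsion-free, for every $d$ and every action of a subgroup $S\leq N_i$ on $\Lambda_i^d$ given by a derivation.

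Let $i=s$. Then $\Lambda_s^d$ consists of the finitely supported functions on a free $S$-set, and the derivation becomes inner in the module of all functions. So our $S$-set is an $S$-stable almost equality class of functions. By the almost stability theorem \cite[Theorem III.8.5]{DD}, it is the vertex set of an $S$-tree with finite, hence trivial, edge stabilizers. Thus $I(\Lambda_s^d)$ is the free module on the edges.

Let $i<s$ and $S_1=S\cap N_{i+1}$. Let $X_j$ be the quotient of $\Lambda_i^d$ by the series of valuation at least $j$. Any finitely generated subgroup of $S_1$ preserves all sufficiently large finite sums of coordinates of $X_j$, so $I(X_j)$ is torsion-free over $S_1$. If $S=S_1$, we use the embedding $I(\Lambda_i^d)\subseteq\prod_jI(X_j)$.

Otherwise $S=S_1\rtimes\langle u\rangle$, where $u$ has valuation $e>0$. Each element of $I(\Lambda_i^d)$ vanishes in $I(X_{ej})$ for $j\ll0$. Hence $I(\Lambda_i^d)$ embeds in the module of Laurent series $\sum_j u^jm_j$ with $m_j\in I(X_0)$. That module embeds in a vector space over $D(S_1)((u))\supseteq D(S)$.
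\end{proof}

\begin{corollary}\label{char}
For such a group, closure, rank and independence do not depend on the field.
\end{corollary}
\begin{proof}
If $S$ is closed over $k$, then $I(G/S)$ is torsion-free over $k'$. The derivation $g\mapsto gS-S$ vanishes exactly on $S$, so $S$ is closed over $k'$. The rank of a set is the least cardinality of a subset with the same closure.
\end{proof}

\subsection{Flat dimension}
We call a group \emph{thin} if it is locally residually torsion-free nilpotent and its subgroups of rank at most one are locally cyclic. Subgroups of thin groups are thin.

\begin{theorem}\label{flat}
Let $G$ be thin and $k$ any field.
\begin{enumerate}
\item $\Tor_1(D,M)=0$ for every torsion-free module $M$.
\item If $\Tor_1(D,C)=0$, then $C$ has flat dimension at most one.
\end{enumerate}
\end{theorem}

Part (2) makes $\Tor_1(-,C)$ left exact, so it implies
\begin{equation}\label{tor}
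\Tor_1(M,C)=0\quad\text{if $M$ is torsion-free and $\Tor_1(D,C)=0$.}
\end{equation}

\begin{proof}
\emph{Step 1: directed unions.} Given (1), statement (2) is equivalent to the injectivity of
\[
\Tor_1(M,C)\to\Tor_1(D\otimes_{kG}M,C)
\]
for all torsion-free $M$ and all $C$. For one direction apply (2) to $(D\otimes_{kG}M)/M$. For the other, let $M$ range over submodules of free modules. In this form both statements pass to directed unions of groups.

The theorem holds for free groups. Their group algebras are hereditary, and $D$ is a universal localization \cite{Lew}, so $\Tor_1(D,D)=0$ \cite[Ch.~4]{Sch}.

\emph{Step 2: reduction to a cyclic extension.} Let $H$ be finitely generated and thin. Identify $V_H$ with $D(H)^d$, and choose $N_i$ and $s$ as in Lemma~\ref{affine} with $\delta(H)\subseteq\Lambda_0^d$. We claim that every finitely generated $S\leq N_s$ is free.

The $D(S)$-span $W$ of $\delta(S)$ is a finite-dimensional subspace of a product of copies of $k((N_s))$. So finitely many coordinates are injective on $W$. In these coordinates $\delta|_S$ takes values in a free module $(kN_s)^e$. A subgroup fixing a point of this module fixes a point of $W$, as one sees by applying a $D(S)$-linear retraction. Such a subgroup is locally cyclic. As in Lemma~\ref{affine}, $S$ therefore acts on a tree with trivial edge stabilizers and locally cyclic vertex stabilizers. This proves the claim.

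By Step 1 and induction along the series, it now suffices to treat a finitely generated thin group $H=N\rtimes\langle t\rangle$ such that the theorem holds for $N$. Put $\cS=D(N)[t^{\pm1}]$, a skew Laurent ring. It is a principal ideal domain with Ore division ring $D(H)$, so
\begin{equation}\label{base}
\Tor_1^{kH}(D(H),C)=D(H)\otimes_\cS\Tor_1^{kN}(D(N),C).
\end{equation}
This proves (1).

\emph{Step 3: a tree.} Take a finite subset of $N$ whose conjugates by powers of $t$ generate $N$. Let $A_w$ be the closure in $N$ of its conjugates by $1,t,\dots,t^w$, and let $W_w\subseteq V_N$ be the corresponding subspace. Let $\mathcal T$ be the graph with vertex set $H/A_w$ and edge set $H/A_{w-1}$, where the edge $hA_{w-1}$ joins $ht^{-1}A_w$ to $hA_w$. It is connected. We show that it is a tree for large $w$.

The boundary map of $\mathcal T$ covers the injective map $1-t^{-1}$ of $k[H/N]$. So its kernel lies in $kH\otimes_{kN}I(N/A_{w-1})$, which is torsion-free by Lemma~\ref{affine}. It is therefore enough to prove the injectivity of
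\begin{equation}\label{bdry}
D(H)\otimes_{D(N)}(V_N/W_{w-1})\to D(H)\otimes_{D(N)}(V_N/W_w),
\end{equation}
where $1\otimes x\mapsto1\otimes x-t^{-1}\otimes tx$ and $t$ acts on $V_N$ by conjugation.

The same formula on $D(H)\otimes_{D(N)} V_N$ is injective with cokernel $D(H)\otimes_\cS V_N$, of dimension $r$, say. Its restriction $D(H)\otimes W_{w-1}\to D(H)\otimes W_w$ has a cokernel of dimension $\dim W_w-\dim W_{w-1}$, which maps onto the previous cokernel. The $\cS$-module $V_N$ is finitely generated of rank $r$, so $\dim W_w\leq rw+\mathrm{const}$. Hence the two cokernels agree for large $w$, and then \eqref{bdry} is bijective.

\emph{Step 4: distant conjugates.} Put $V=V_H$. Let $E$ be a $kN$-module such that $H_1(N,M\otimes E)=0$ for all torsion-free $M$, and let $A\leq N$ be finitely generated. We claim that for some $j$ the following holds. If $y\in H_1(N,E)$ comes both from $A$ and from $t^jAt^{-j}$, then $y$ is a sum of classes coming from stabilizers of points of $V$.

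Choose the tree of Step 3 with $A\leq A_w$. Move the origin of $V$ to the fixed point of $t$, so that $\delta(t)=0$. The $D(N)$-span $W$ of $\delta(A_w)$ in $V$ is finite-dimensional, and $\delta(t^iA_wt^{-i})\subseteq t^iW$. Since $V\subseteq D(N)((t))^d$, the non-zero elements of $W$ have only finitely many valuations. So the sum $W+t^iW+t^{2i}W$ is direct for some $i>0$.

Put $j=2i$, and let $S\leq N$ be the stabilizer of $0\in V/(W+t^{j}W)$. It contains $A_w$ and $t^jA_wt^{-j}$. As $I(N/S)$ is torsion-free, $H_1(S,E)\to H_1(N,E)$ is injective. So the two classes that give $y$ already agree in $H_1(S,E)$.

Collapse all edges of $\mathcal T$ except those of the form $nt^iA_{w-1}$ with $n\in N$. The resulting $S$-tree has lower and upper vertices, and $S$ preserves these two types. The group $A_w$ fixes a lower vertex and $t^jA_wt^{-j}$ fixes an upper one. By the Mayer--Vietoris sequence, $y$ is a sum of classes from edge stabilizers in $S$. Each such stabilizer fixes a point of
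\[
V/(W+t^jW)\oplus V/t^iW .
\]
This $D(N)$-space contains $V$ as a retract, so the stabilizer fixes a point of $V$. The claim follows.

\emph{Step 5: proof of (2).} Suppose that $\Tor_1^{kH}(D(H),C)=0$. By \eqref{base}, the $\cS$-module $\tau=H_1(N,D(N)\otimes C)$ is torsion. For $y\in\tau$, the submodule $\cS y$ is finite-dimensional over $D(N)$, so all of it comes from one finitely generated subgroup $A$. Being $t$-invariant, it also comes from every $t^jAt^{-j}$.

Apply Step 4 to the torsion-free module $E=D(N)\otimes C$. Point stabilizers are locally cyclic, so they have no first homology with coefficients in $E$. Hence $y=0$, and thus $\tau=0$.

Now let $P$ be any $kH$-module and put $E=C\otimes P$. By the theorem for $N$ and \eqref{tor}, we have $H_2(N,E)=0$, and $E$ satisfies the hypothesis of Step 4. So $\Tor_2(C,P)=H_2(H,E)$ is the space of $t$-invariants in $H_1(N,E)$.

By Step 4, an invariant class lies in the image of $H_1(N,k[V]\otimes E)$. This group injects into $H_1(N,E)$, because $I(V)$ is torsion-free. It is the direct sum, over the $N$-orbits in $V$, of the first homology groups of the stabilizers. So a non-zero invariant class would give a finite $t$-invariant set of $N$-orbits with non-trivial stabilizers. The $H$-stabilizer of a point of such an orbit would meet $N$ non-trivially without lying in $N$. This is impossible for a locally cyclic group. Hence $\Tor_2(C,P)=0$.
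\end{proof}

\begin{corollary}\label{cons}
Let $G$ be thin.
\begin{enumerate}
\item Torsion-free modules $M$ are closed under extensions and satisfy $H_2(G,M)=0$.
\item Closed subgroups are independent. The intersection of two independent subgroups is independent.
\item If $S$ is independent, then the integral module $I_\ZZ(G/S)$ has flat dimension at most one over $\ZZ G$. In particular, $H_2(S,-)\to H_2(G,-)$ is injective, and $H_2(G,R)$ is torsion-free.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Use Theorem~\ref{flat}(1), \eqref{tor} and the equality $H_2(G,M)=\Tor_1(M,I(G))$.

(2) Since $\Tor_1(D,I(G))=0$, a subgroup $S$ is independent if and only if $\Tor_1(D,I(G/S))=0$. For closed $S$ this follows from Lemma~\ref{affine}. If $X$ and $Y$ are the coset spaces of two independent subgroups, consider
\[
0\to I(X)\otimes I(Y)\to I(X\times Y)\to I(X)\oplus I(Y)\to0 .
\]
By \eqref{tor}, $\Tor_1(D,I(X)\otimes I(Y))=\Tor_1(D\otimes I(X),I(Y))=0$. So $\Tor_1(D,-)$ vanishes on $I(X\times Y)$. This functor is left exact, and $X\times Y$ contains the coset space of the intersection.

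(3) By Corollary~\ref{char}, Theorem~\ref{flat} applies to $I(G/S)$ over every prime field. As $I_\ZZ(G/S)$ is free abelian, the bound on the flat dimension follows. It gives the vanishing of the relative homology $H_3(G,S;-)$. For $S=1$ we get $H_3(G,\QQ/R)=0$, so $H_2(G,R)$ is torsion-free.
\end{proof}

\subsection{Descending chains}

\begin{proposition}\label{dcc}
Let $H$ be finitely generated and thin. Let $S_1\supseteq S_2\supseteq\cdots$ be independent subgroups containing a subgroup $A$, with $\rk_H(S_n)=\rk_H(A)$ for all $n$. Then $S_{n+1}\to S_n$ induces an isomorphism on integral homology for all large $n$.
\end{proposition}
\begin{proof}
Take $k=\QQ$, $X=I_\ZZ(H/A)$ and $X_n=I_\ZZ(H/S_n)$. These modules are finitely generated, there are surjections $X\to X_{n+1}\to X_n$, and $D\otimes X$ and all $D\otimes X_n$ have the same dimension $r$.

By Lemma~\ref{spec} there is a torsion-free nilpotent quotient $\bar H$ such that $\dim\bar D\otimes X\leq r$, where $\bar D=D(\bar H)$. The ring $\cR=\ZZ\bar H$ is a Noetherian domain with Ore division ring $\bar D$. By \cite{JZ}, $D$ is the universal division ring of fractions of $\QQ H$. So the rank of a matrix over $\bar D$ is at most its rank over $D$.

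Write $X_n=\ZZ H^d/Z_n$. By Corollary~\ref{cons}, $Z_n$ is flat and $\dim D\otimes Z_n=d-r$. Since $Z_n$ is a direct limit of free modules, $\dim\bar D\otimes Z_n\leq d-r$. On the other hand, the image of $\bar D\otimes Z_n$ in $\bar D^d$ has dimension at least $d-r$. Therefore $\bar D\otimes Z_n\to\bar D^d$ is injective and $\bar D\otimes X=\bar D\otimes X_n$.

It follows that the flat module $\cR\otimes Z_n$ embeds in $\cR^d$, so it is finitely generated projective. Thus $\bar X_n=\cR\otimes X_n$ has projective dimension at most one and equals the derived tensor product. Also, the kernel of $\bar X=\cR\otimes X\to\bar X_n$ is torsion.

Hence $\Hom_\cR(\bar X_n,\cR)$ does not depend on $n$, and the modules $\Ext^1_\cR(\bar X_n,\cR)$ form an ascending chain in the Noetherian module $\Ext^1_\cR(\bar X,\cR)$. Once this chain stabilizes, $\bar X_{n+1}\to\bar X_n$ is an isomorphism, by duality for finite projective complexes. Then $H_*(H,X_{n+1})\cong H_*(H,X_n)$. Up to a shift, these are the homology groups of the pairs $(H,S_{n+1})$ and $(H,S_n)$.
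\end{proof}

\section{A technical result about series in several variables}

\subsection{Formulation}
From now on $k=\QQ$.

\begin{theorem}\label{ext}
Let $\Gamma$ be a thin group having a central series with torsion-free factors. Let $B\neq0$ and $B'$ be torsion-free complete $\Gamma$-modules of lengths at most $\lambda$ and $\lambda\cdot2$. Then there is a group $\Gamma^+=K\rtimes\Gamma$ with the following properties.
\begin{enumerate}
\item $\Gamma^+$ maps onto $B'\rtimes\Gamma$ over $\Gamma$. It is obtained from $\Gamma$ by a tower of length at most $\lambda\cdot\omega$, with central extensions by $\QQ$-spaces at successor stages and inverse limits at limit stages.
\item There is a torsion-free complete $\Gamma^+$-module $B^+$ of length at most $\lambda\cdot\omega$ that maps onto $B$ with complete kernel.
\item If $C\leq\Gamma^+$ has finite rank and $\bar C$ is its image in $\Gamma$, then $\rk_{\Gamma^+}(C)\geq\rk_\Gamma(\bar C)$. The inequality is strict if $C\cap K\neq1$.
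\item $\Gamma^+$ is thin.
\end{enumerate}
\end{theorem}

\subsection{Series without poles on the diagonal}
Put $D=D(\Gamma)$ and $D_m=D(\Gamma^m)$. The diagonal embedding makes $D_m$ a left $D$-space for $m\geq1$. The first $i$ and the last $m-i$ variables give an embedding $D_i\otimes_kD_{m-i}\subseteq D_m$.

\begin{lemma}\label{lattice}
For $m\geq2$ there is a $D$-linear embedding of $D_m$ in a product of copies of $k((\Gamma))$ that sends each $D_i\otimes D_{m-i}$, $0<i<m$, into the product of the copies of $k\Gamma$.
\end{lemma}
\begin{proof}
Order the factors $A_\alpha$ of the central series of $\Gamma$. Order $A_\alpha^m$ lexicographically by
\[
\bigl(a_1+\dots+a_{m-1}-(m-1)a_m,\ a_1,\ \dots,\ a_{m-1}\bigr).
\]
This gives a bi-order on $\Gamma^m$ extending the order of the diagonal. If $g>1$ in $\Gamma$ and $0<i<m$, then $(g,\dots,g,1,\dots,1)>1$, with $g$ in the first $i$ places. Likewise $(1,\dots,1,g,\dots,g)<1$, with $g$ in the last $m-i$ places.

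Restricting a series to each coset $\Gamma h$ of the diagonal embeds $k((\Gamma^m))$ $D$-linearly in $\prod k((\Gamma))$. Let $f\in D_i$ and $f'\in D_{m-i}$. The support of $f\otimes f'$ is the product of the two supports. Consider the set of $g\in\Gamma$ such that $gh$ lies in it. The support of $f$ shows that this set is well-ordered. The support of $f'$ shows that it is well-ordered for the opposite order. So it is finite.
\end{proof}

\subsection{Construction}
Let $\cX$ be a set of letters with positive integer weights, to be chosen below. Consider the algebra
\[
\cA=\bigoplus_{m\geq0}\ \bigoplus_{x_1,\dots,x_m\in\cX}D_m\cdot x_1\cdots x_m,\qquad (f\cdot u)(f'\cdot u')=(f\otimes f')\cdot uu'.
\]
Thus every letter of a word carries its own variable. The algebra is graded by weight, and $\Gamma$ acts on it diagonally by automorphisms. The components $\cA_w$ with $w\geq1$ are $D$-spaces; we denote their sum by $\cA_+$. Let $\fl$ be the smallest graded Lie subalgebra that contains $\cX$ and whose components are $D$-subspaces. Let $U$ be the subalgebra generated by $\fl$.

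\begin{lemma}
$U$ is the universal enveloping algebra of $\fl$.
\end{lemma}
\begin{proof}
Form the analogous algebra on $r$-tuples of words. It contains $\cA^{\otimes r}$. Define a homomorphism $\Delta_r$ from $\cA$ to it by distributing the letters of a word, with their variables, among the $r$ places in all possible ways. This map commutes with the action of $D$.

The identity $\Delta_r(\ell)=\sum1\otimes\dots\otimes\ell\otimes\dots\otimes1$ holds for letters and is preserved by brackets and by $D$. So it holds on $\fl$. The part of $\Delta_r(\ell_1\cdots\ell_j)$ with all places occupied is therefore zero for $j<r$, and is the symmetrization of $\ell_1\otimes\dots\otimes\ell_r$ for $j=r$. Now apply the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

Treat the elements of a $D$-basis of $V=V_\Gamma$ as extra letters of weight zero, allowed only at the end of a word. The words ending in such a letter form a left $\cA$-module $\cA V$, which contains $V$.

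Expansion in the last variable, $D_{m+1}\subseteq D_m((\Gamma))$, gives an embedding
\[
\cA_+\oplus\cA V\subseteq\bigoplus_x\cA((\Gamma))\,x,
\]
where $x$ is the last letter and $\cA((\Gamma))$ is the twisted series ring. The actions of $\cA$ and of $D\subseteq k((\Gamma))$ become left multiplication. Let $\cY$ consist of the elements all of whose coefficients lie in $U$. It is a graded $U$-module, its components are $D$-spaces, and it contains all letters. Hence $\fl\subseteq\cY$. Put $\cY'=\cY\cap\cA_+$.

We now choose, by induction on $w$, the letters of weight $w$ and complete $\Gamma$-submodules $\fn_w\subseteq\fl_w$ and $Y_w\subseteq\cY'_w$. For $w=1$, take enough letters to embed $\fn_1=B'$ and $Y_1=B$ in their $D$-span.

For $w>1$, the space $\Lambda=(\cA_+\cA_+)_w$ involves only letters already chosen. A non-zero element of $B$ embeds $k\Gamma$ in $B$. So Lemma~\ref{lattice} gives a set $\Omega$, a $D$-space $E\supseteq B^\Omega$, and a $D$-linear embedding $\varphi:D\Lambda\to E$ with $\varphi(\Lambda)\subseteq B^\Omega$.

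Take enough letters of weight $w$ to embed $E$ in their $D$-span. For any $D$-subspace $P\subseteq D\Lambda$, the map $\varphi^{-1}:\varphi(P)\to P$ then extends to a $D$-linear embedding of $E$ in the sum of $P$ and this span. Apply this to $P=D[\fl,\fl]_w$ and to $P=D(\fl\cY')_w$, and let $\fn_w$ and $Y_w$ be the two images of $B^\Omega$. They are complete of length at most $\lambda$, and
\[
[\fl,\fl]_w\subseteq\fn_w\subseteq\fl_w,\qquad(\fl\cY')_w\subseteq Y_w\subseteq\cY'_w .
\]
Inside the completion with respect to weight, put
\[
K=\exp\prod_w\fn_w,\qquad\Gamma^+=K\rtimes\Gamma,\qquad B^+=\prod_wY_w\ \subseteq\ \widehat\cY=\prod_w\cY_w .
\]
The group $\Gamma^+$ acts on $\widehat\cY$ and preserves $B^+$. Refining the weight filtrations by the series of the $\fn_w$ and $Y_w$ proves (1). It also proves (2), except for torsion-freeness.

\subsection{Nilpotent approximations}\label{approx}
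Let $U_n$ be the enveloping algebra of the nilpotent Lie algebra $\fl/\fl_{>n}$, and let $\cK_n$ be its Ore division ring. Put
\[
\cF_n=\cK_n((\Gamma)),\qquad\cM_n=\Bigl(\bigoplus_x\cF_n\,x\Bigr)((s)).
\]
Let $K(n)$ and $\Gamma^+(n)$ be the quotients of $K$ and $\Gamma^+$ by $\exp\prod_{w>n}\fn_w$. Multiplying the component of weight $w$ by $s^w$ gives a homomorphism $k\Gamma^+(n)\to\cF_n((s))$. In the same way we get an equivariant map $\pi_n:\widehat\cY\to\cM_n$, which is injective on $\cY_w$ for $w\leq n$.

\begin{lemma}\label{field}
The division ring generated by $k\Gamma^+(n)$ in $\cF_n((s))$ is $D(\Gamma^+(n))$. Its intersection with $\cK_n((s))$ is $D(K(n))$.
\end{lemma}
\begin{proof}
Distinct group-like elements in the completion of $U_n$ are linearly independent. So the Ore domain $kK(n)$ embeds in $E=\cK_n((s))$, and hence so does $D(K(n))$.

For $S\leq\Gamma$, the cosets of $S$ are linearly independent over $\cK_n((S))((s))$. By Hughes' theorem, the division ring generated by $E*\Gamma$ in $\cF_n((s))$ is the same as the one it generates in $E((\Gamma))$. There $k\Gamma^+(n)$ generates $D(\Gamma^+(n))\subseteq D(K(n))((\Gamma))$. Both assertions follow.
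\end{proof}

By Lemma~\ref{spec}, every non-principal ultraproduct of the $\cM_n$ is a $D(\Gamma^+)$-space. The maps $\pi_n$ embed $\widehat\cY$ in it. So $\widehat\cY$ is torsion-free, which completes (2).

\subsection{Two derivations}
For $\kappa\in K$ and $g\in\Gamma$, the formula $\zeta(\kappa g)=\kappa-1$ defines a derivation $\zeta:\Gamma^+\to\widehat\cY$. If $\kappa\neq1$, the component of lowest weight of $\kappa-1$ lies in some $\fn_w$. We call it the \emph{leading term} of $\kappa$.

\begin{lemma}\label{prop}
Let $\kappa,\kappa'\in K$ have leading terms $\ell,\ell'$ of weights $w\leq n$ respectively. If $(\kappa-1)\pi_n\zeta(\kappa')=(\kappa'-1)\pi_n\zeta(\kappa)$, then $\ell$ and $\ell'$ are proportional over $k$.
\end{lemma}
\begin{proof}
Compare the coefficients of $s^{w+n}$. For each coefficient $u\in U$ in the expansion of $\ell$, we get $\ell'u\in\ell U_n$. The element $\ell'$ is central in $U_n$. If it is not proportional to $\ell$, then $U_n/\ell U_n$ is free over $k[\ell']$ by Poincar\'e--Birkhoff--Witt, so $u\in\ell U_n$. But $u$ has weight less than $w$. Hence every $u$ is zero, a contradiction.
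\end{proof}

\begin{lemma}\label{lift}
There is a derivation $\delta^+:\Gamma^+\to\widehat\cY$, with values in the words ending in a letter of $V$, such that the weight zero component of $\delta^+(\kappa g)$ is $\delta(g)\in V$.
\end{lemma}
\begin{proof}
Let $\delta_v:\Gamma\to D$ be a coordinate of $\delta$. For $m\geq1$, view $D_{m+1}$ inside $D((\Gamma^m))$, where the coefficient ring $D$ belongs to the last variable. Define three maps $k((\Gamma^m))\to D((\Gamma^m))$ termwise: for $g=(g_1,\dots,g_m)$,
\[
\iota_0(g)=g,\qquad\iota_1(g)=g_m\cdot g,\qquad\partial_v(g)=\delta_v(g_m)\cdot g .
\]
Then $\iota_0$ and $\iota_1$ are ring homomorphisms sending $D_m$ into $D_{m+1}$, and
\[
\partial_v(ff')=\partial_v(f)\iota_0(f')+\iota_1(f)\partial_v(f').
\]
This rule shows that $\partial_v(D_m)\subseteq D_{m+1}$, and that $\partial_v$ is determined on $D_m$ by its values on $\Gamma^m$.

Set $\partial(f\cdot u)=\sum_v\partial_v(f)\cdot uv$. The sum is finite, because $f$ is defined over a finitely generated subgroup. The map $\partial:\cA_+\to\cA V$ preserves weights. For $a\in\cA$, $y\in\cA_+$ and $g\in\Gamma$ it satisfies
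\begin{equation}\label{leib}
\partial(ay)=a\,\partial y,\qquad\partial(gy)=g\,\partial y+(gy)\,\delta(g).
\end{equation}

We check by induction on $w$ that $\partial\fl_w\subseteq\cY$. Since $\fl V\subseteq\cY$, the map $\fl_w\to(\cA V)_w/(\cY\cap\cA V)_w$ induced by $\partial$ is $\Gamma$-equivariant, hence $D$-linear. It kills the letters. It also kills the brackets, because $\partial[\ell,\ell']=\ell\,\partial\ell'-\ell'\,\partial\ell$. So it is zero.

Thus $\delta^+(\kappa g)=\kappa\,\delta(g)-\partial(\kappa-1)$ lies in $\widehat\cY$. Write ${}^g\kappa'=g\kappa'g^{-1}$. By \eqref{leib},
\[
\partial(\kappa\,{}^g\kappa'-1)=\partial(\kappa-1)+\kappa g\,\partial(\kappa'-1)+\kappa({}^g\kappa'-1)\delta(g).
\]
This gives $\delta^+(\kappa g\kappa'g')=\delta^+(\kappa g)+\kappa g\,\delta^+(\kappa'g')$.
\end{proof}

\subsection{End of the proof of Theorem \ref{ext}}
\emph{Proof of (3).} Choose $c_1,\dots,c_r\in C$ whose images in $\Gamma$ have $D$-independent values under $\delta$. Consider the derivation $\delta^++\zeta$. The lowest terms of its values on the $c_i$ are these independent vectors of $V$. If $1\neq\kappa\in C\cap K$ has leading term $\ell$, the lowest term of its value on $\kappa$ is $\ell-\partial\ell$. This term has a non-zero component on words ending in a letter of $\cX$.

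So for large $n$ all these lowest terms are independent over $\cF_n$. The values themselves are then independent over $\cF_n((s))$ in $\cM_n$. Passing to an ultraproduct, we get independence over $D(\Gamma^+)$, which proves (3).

\smallskip
\emph{Proof of (4): subgroups of rank one.} Let $S\neq1$ be finitely generated of rank at most one. By (3), either $S$ embeds in $\Gamma$ with rank at most one and is cyclic, or $S\leq K$. Assume the latter. Then $S$ has a fixed point in every non-principal ultraproduct of the affine spaces $(\cM_n,\pi_n\zeta)$. Hence it has a fixed point in $\cM_n$ for all large $n$.

Suppose that the weights of leading terms in $S$ are unbounded. Fix $1\ne\kappa\in S$, and take $\kappa'\in S$ whose leading term has large weight $n$. These elements commute in $\Gamma^+(n)$ and have a common fixed point in $\cM_n$. So they satisfy the equation of Lemma~\ref{prop}. This is impossible, since their weights differ.

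Therefore some $\kappa'\in S$ has a leading term $\ell'$ of maximal weight. It commutes with every $\kappa\in S$, so the equation of Lemma~\ref{prop} holds again. Thus all leading terms lie in $k\ell'$. It follows that $S$ embeds in $\QQ$ and is cyclic.

\smallskip
\emph{Proof of (4): residual nilpotence.} Let $S\leq\Gamma^+$ be finitely generated and $1\neq\kappa\in S$. We must detect $\kappa$ in a torsion-free nilpotent quotient of $S$, and may assume that $\kappa\in K$. Choose $n$ such that $\kappa$ survives in $\Gamma^+(n)$, and work modulo weights greater than $n$.

The generators of $S$ then involve finitely many coefficients, all defined over a finitely generated subgroup $H\leq\Gamma$. We also require $H$ to contain the image of $S$. Apply Lemma~\ref{spec} to the groups $H^m$, $m\leq n$, ordered by the powers of one central series of $H$. It specializes these coefficients to a torsion-free nilpotent quotient $\bar H$, compatibly with products and with the action of $H$, and keeps $\kappa$ non-trivial. So $S$ maps to $(1+\bar\cA_+)\rtimes\bar H$, where $\bar\cA$ is the truncated algebra built from $\bar H$.

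The powers of the augmentation ideal of $k\bar H^m$ have zero intersection, and the associated graded ring is a domain \cite{Jen,Qui}. They define a valuation $\nu$ on $D(\bar H^m)$. For an integer $e>0$, let $\Phi^i$ be spanned by the elements $f\cdot x_1\cdots x_m$ with $m\geq1$ and $\nu(f)+em\geq i$. Then $\Phi^i\Phi^j\subseteq\Phi^{i+j}$, $\bigcap\Phi^i=0$, and $(h-1)\Phi^i\subseteq\Phi^{i+1}$ for $h\in\bar H$. So $(1+\Phi^1)\rtimes\bar H$ is residually torsion-free nilpotent. For large $e$ it contains the image of $S$. \qed

\section{Proof of Theorem B}

Put $L=E_RF$. Then $H_1(L,R)=H_1(F,R)$ is free and $H_2(L,R)=0$.

\subsection{The tower}

\begin{proposition}\label{tower}
There is a tower of thin local quotients $\Gamma_n$ of $L$, with $\Gamma_0=1$, and there are non-zero torsion-free complete $\Gamma_n$-modules $B_n$ of length at most $\omega^n$, such that:
\begin{enumerate}
\item $\Gamma_{n+1}\leq\Gamma_n^+$ and $B_{n+1}=B_n^+$, as in Theorem~\ref{ext};
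\item $\Gamma_n$ has a central series of length at most $\omega^n$ with torsion-free factors;
\item for $n\geq1$, the map $H_1(L,R)\to H_1(\Gamma_n,R)$ is bijective and the map $H_2(\Gamma_{n+1},R)\to H_2(\Gamma_n,R)$ is zero.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with $B_0=\QQ$. Given $\Gamma=\Gamma_n$ and $B=B_n$, we first construct a module $B'$ and a derivation $\theta:L\to B'$. For $n=0$ take the natural map to $B'=H_1(F,\QQ)$.

Let $n\geq1$, and write $L_n=\ker(L\to\Gamma_n)$. Choose a surjection $\varepsilon:B\to\QQ$ through the first non-zero factor of $B$. Its kernel $J$ is complete and torsion-free. Choose $b\in B$ with $\varepsilon(b)=1$. By Corollary~\ref{cons} and Lemma~\ref{eklof}, $\Ext^2(B,\QQ)=\Ext^2(J,J)=0$. So both maps in
\[
\Ext^1(J,B)\to\Ext^1(J,\QQ)\to H^2(\Gamma,\QQ)
\]
are surjective. For each $c\in H^2(\Gamma,\QQ)$, choose an extension $0\to B\to B_c\to J\to0$ that maps to $c$. The module $B_c$ is torsion-free and complete of length at most $\omega^n\cdot2$.

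By Lemma~\ref{eklof}, $H^2(L,B)=0$. So the derivation $g\mapsto(g-1)b$ of $L$ into $J$ lifts to a derivation $\theta_c:L\to B_c$. It sends $L_n$ into $B$, and $\varepsilon\theta_c:L_n\to\QQ$ is an $L$-invariant homomorphism with transgression $\pm c$. Put $B'=\prod_cB_c$ and $\theta=(\theta_c)$.

The five-term sequence gives $H_2(\Gamma,R)=L_n/[L_n,L]\otimes R$, and this group is torsion-free by Corollary~\ref{cons}. Hence
\begin{equation}\label{kill}
\{x\in L_n:\theta(x)=0\}\ \text{ maps to zero in }H_2(\Gamma,R).
\end{equation}

Apply Theorem~\ref{ext} with $\lambda=\omega^n$. The groups $\Gamma^+$ and $B'\rtimes\Gamma$ are local by (L1). Lift the homomorphism $F\to B'\rtimes\Gamma$ defined by $\theta$ to $\Gamma^+$, and extend the lift to $L$. By uniqueness, this extension lifts the homomorphism $L\to B'\rtimes\Gamma$ defined by $\theta$. Let $\Gamma_{n+1}$ be its image. It is thin and local.

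Statement (2) follows from $\omega^n+\omega^{n+1}=\omega^{n+1}$. Statement (3) follows from the choice made for $n=0$, from \eqref{kill}, and from the naturality of the five-term sequence.
\end{proof}

\subsection{The limit}
Put $\Gamma_\infty=\varprojlim\Gamma_n$ and $B_\infty=\varprojlim B_n$. The group $\Gamma_\infty$ is local and locally residually torsion-free nilpotent. It has a bi-order in which the kernels of the maps to the $\Gamma_n$ are convex. The module $B_\infty$ is non-zero and complete. It embeds in an ultraproduct of the $B_n$, so it is torsion-free by Lemma~\ref{spec}.

The group $\Gamma_\infty$ is thin. Indeed, let $S$ be a finitely generated subgroup of rank at most one. It fixes a point in each non-principal ultraproduct of the $V_{\Gamma_n}$, so its image in $\Gamma_n$ is cyclic for large $n$. Thus $S$ is free abelian of finite rank. The kernels of the maps $S\to\Gamma_n$ are direct summands with trivial intersection. So they are eventually trivial, and $S$ is cyclic.

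\begin{proposition}\label{limit}
$H_2(\Gamma_\infty,\Lambda)=0$ for $\Lambda=R$ and for $\Lambda=R/p$, where $p$ is any prime.
\end{proposition}
\begin{proof}
Let $A\leq\Gamma_\infty$ be finitely generated and $z\in H_2(A,\Lambda)$. By Proposition~\ref{tower}(3) and the universal coefficient theorem, $z$ vanishes in every $\Gamma_n$.

Let $C_n$ be the closure in $\Gamma_n$ of the image of $A$, and let $\rho_n$ be its rank. The numbers $\rho_n$ are bounded by the number of generators of $A$. Apply Theorem~\ref{ext}(3) to $C_{n+1}$, noting that its rank in $\Gamma_{n+1}$ is at least its rank in $\Gamma_n^+$. We get $\rho_{n+1}\geq\rho_n$. In the case of equality, $C_{n+1}$ maps injectively into $C_n$.

So there is $n_0$ such that $\rho_n=\rho$ for $n\geq n_0$, and we may regard
\[
C_{n_0}\supseteq C_{n_0+1}\supseteq\dots\supseteq A
\]
as subgroups of $G=\Gamma_{n_0}$. Since $C_n$ is closed in $\Gamma_n$, we have $\rk_{C_n}(C_n)=\rho=\rk_G(C_n)$. Thus $C_n$ is independent in $G$.

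Choose a finitely generated subgroup $H$ with $A\leq H\leq G$ and $\rk_H(A)=\rho$. The same count shows that $\cl_H(A)$ is independent in $G$. By Corollary~\ref{cons}(2), the groups $S_n=\cl_H(A)\cap C_n$ are independent in $G$, hence in $H$. They all have rank $\rho$. By Corollary~\ref{cons}(3), $z$ vanishes in each $S_n$.

By Proposition~\ref{dcc} there is $m$ such that $S_n\to S_m$ is a homology isomorphism for all $n\geq m$. As $\Gamma_n$ is local, the inclusion $S_n\subseteq C_n\subseteq\Gamma_n$ extends uniquely to $S_m$. These extensions are compatible by uniqueness. They define a homomorphism $S_m\to\Gamma_\infty$ extending the inclusion of $A$. Hence $z$ vanishes in $\Gamma_\infty$.
\end{proof}

\subsection{Conclusion}
Let $T$ be the image of $L$ in $\Gamma_\infty$, and let $T^*=\cl_{\Gamma_\infty}(T)$. The group $F$ embeds in $\Gamma_1$, because its generators have independent leading terms in a free Lie algebra. So $F\leq T\leq T^*$. We claim that $F\to T^*$ is an $HR$-map.

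By Corollary~\ref{cons} and Proposition~\ref{limit}, $H_2(T^*,R)=H_2(T^*,R/p)=0$ for all $p$. In particular, $H_1(T^*,R)$ is torsion-free. Projecting to $\Gamma_1$ shows that $H_1(F,R)$ is a direct summand of it.

Suppose that the complement is non-zero. Then the module $X=I(T^*/F)$ satisfies $H_0(T^*,X)\neq0$ and $H_1(T^*,X)=0$. Choose a surjection $B_\infty\to\QQ$ with complete kernel. By Lemma~\ref{eklof}, a non-zero map $X\to\QQ$ lifts to $B_\infty$. This gives a non-zero derivation $T^*\to B_\infty$ vanishing on $F$.

The map $H_1(F,\QQ)\to H_1(T,\QQ)$ is surjective, so $H_0(T,I(T/F))=0$. By Lemma~\ref{eklof} the derivation vanishes on $T$. But $T^*$ is independent, so $V_{T^*}$ is spanned by $\delta(T)$. As $B_\infty$ is torsion-free, the derivation vanishes on $T^*$. This contradiction proves the claim.

Consequently $F\to L$ extends to $T^*$. The composite $L\to T^*\to L$ restricts to the localization map on $F$, so it is the identity. Therefore $L\to\Gamma_\infty$ is injective. \qed

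\section{Proof of Theorem A}

Let $F$ be non-cyclic, and keep the notation $L=E_RF$ and $L_n=\ker(L\to\Gamma_n)$. By Theorem B we have $\gamma^R_{\omega^n}(L)\subseteq L_n$ for $n\geq1$, and $\bigcap L_n=1$. So the $HR$-length is at most $\omega^\omega$.

For the lower bound, put $N_0=L$ and $N_{j+1}=\gamma_\omega(N_j)$. These subgroups are normal in $L$. They are $H\ZZ$-local, since $L$ is, and since $N_{j+1}$ is the kernel of $N_j\to\widehat{N_j}$.

For all $\alpha\geq1$ we have $[N_j,\gamma_\alpha(L)]\subseteq\gamma_{\alpha+\omega^j}(L)$. Indeed, if this holds for $j$, the three subgroups lemma gives $[\gamma_m(N_j),\gamma_\alpha(L)]\subseteq\gamma_{\alpha+\omega^j\cdot m}(L)$ for finite $m$, and the case $j+1$ follows. In particular, $\gamma_{m+1}(N_j)\subseteq\gamma_{\omega^j\cdot m}(L)$, so
\[
N_{j+1}\subseteq\gamma_{\omega^{j+1}}(L)\subseteq\gamma^R_{\omega^{j+1}}(L).
\]
It remains to prove that every $N_j$ is non-trivial.

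We use \cite[Proposition 4.1]{IM2}. Let $F_2=F(a,b)$. Map it to the completed lamplighter group $\ZZ[[x]]\rtimes\langle b\rangle$, where $a\mapsto1\in\ZZ[[x]]$ and $b$ acts as $1+x$. For uncountably many $f\in\ZZ[[x]]$ there are $r,r'\in\widehat{F_2}$ with $[r,a][r',b]=1$ whose images are $f$ and the identity element. The resulting class $z_f\in H_2(\widehat{F_2})$ maps to the class $f\wedge1$ of a torus in $\ZZ[[x]]$.

Suppose that $N=N_j\neq1$ and $\gamma_\omega(N)=1$. Choose $n$ with $N\subseteq L_n$ and $N\not\subseteq L_{n+1}$. Use the notation of Section 4 for $\Gamma=\Gamma_n$, so that $N$ maps non-trivially to $K$.

There are $c,c'\in N$ whose images have non-proportional leading terms $\ell,\ell'$ of the same weight $w$. If $j=0$, take two free generators. If $j\geq1$, then $n\geq1$, because $\Gamma_1$ is residually nilpotent. In that case take any $c$ with non-trivial image, and conjugate it by an element that is non-trivial in $\Gamma$. The leading terms are not proportional, since $\fn_w$ is torsion-free.

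The derivation $\pi_w\zeta$ defines a homomorphism $\psi:L\to\cM_w\rtimes\Gamma^+(w)$. The commutator $d=[c,c']$ is trivial in $\Gamma^+(w)$, so $\psi(d)$ is an element $\mu\in\cM_w$. By Lemma~\ref{prop}, $\mu\neq0$. Since $c-1$ acts invertibly on $\cM_w$, we may conjugate $\psi$ by a translation so that $\psi(c)=(0,c)$. Then $\psi(N)$ lies in $\cM'\rtimes K(w)$, where $\cM'$ consists of the series whose $s$-adic valuation is at least some fixed integer. This group is residually nilpotent.

As $N$ is $H\ZZ$-local and $\gamma_\omega(N)=1$, the assignment $a\mapsto d$, $b\mapsto c$ extends to $\widehat{F_2}\to N$ by (L3). A homomorphism from $\widehat{F_2}$ to a residually nilpotent group is determined by its restriction to $F_2$. So the composite with $\psi$ factors through the completed lamplighter group, with $f\mapsto f(c-1)\mu$.

Since $H_2(L,\QQ)=0$, the class $f(c-1)\mu\wedge\mu$ vanishes in the rational homology of $\cM_w\rtimes\Gamma^+(w)$. Evaluate on it the cup square of the tautological derivation into $\cM_w$. With $D'=D(\Gamma^+(w))$, we obtain
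\[
f(c-1)\mu\otimes\mu=\mu\otimes f(c-1)\mu\quad\text{in }\ H_0(\Gamma^+(w),\cM_w\otimes\cM_w)=\cM_w\otimes_{D'}\cM_w .
\]
Hence $f(c-1)\mu$ and $\mu$ are dependent over $D'$, and so $f(c-1)\in D'$. By Lemma~\ref{field}, $f(c-1)\in D(K(w))$. Thus $f(c-1)p=p'$ for some $p,p'\in kK(w)$ with $p\neq0$.

The subgroup $Z=\exp(\QQ\ell)$ is central in $K(w)$ and contains the image of $c$. In the completion of $U_w$, representatives of distinct cosets of $Z$ are linearly independent over $k[[\ell]]$. Indeed, $\ell$ is a central non-zero-divisor, and modulo $\ell$ they become distinct group-like elements. Comparing the coefficients of a coset in $f(c-1)p=p'$ shows that $f(c-1)$ lies in the fraction field of $kZ$.

This field is countable, whereas $f\mapsto f(c-1)$ is injective and there are uncountably many $f$. The contradiction shows that every $N_j$ is non-trivial, and Theorem A follows. \qed

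\end{document}
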